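\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\Dc{\mathscr D}
\def\Dcp{\mathscr D^{\,\prime}}
\def\F{\mathcal F}
\def\ep{\varepsilon}
\def\er{\mathbb R}
\def\en{\mathbb N}
\def\di{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}

\title[Lipschitz-free spaces over convex domains]{An elementary proof of the isometric representation of Lipschitz-free spaces over convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a nonempty convex open subset of a finite-dimensional normed space $E$. We give a short proof of the theorem of C\'uth, Kalenda and Kaplick\'y which identifies the Lipschitz-free space over $\Omega$ with $L^1(\Omega,E)$ modulo the fields of zero divergence on $E$. The proof rests on one estimate, obtained by a linear change of variables, and it differentiates only smooth functions.
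\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lipschitz-free space} $\F(M)$ over a metric space $M$ is a Banach space which turns Lipschitz maps on $M$ into linear operators. These spaces have been studied intensively since the work of G.~Godefroy and N.~Kalton \cite{gk}. One of the few cases where a concrete model is available is that of a convex domain in $\er^d$, and this model remains a working tool, see e.g. \cite{mason}.

To fix the definition, let $o\in M$ be a base point. The real Lipschitz functions on $M$ vanishing at $o$ form a Banach space $\Lip_0(M)$, the norm of $F$ being its least Lipschitz constant $\Lip(F)$. Each $a\in M$ defines a functional $\delta(a)\colon F\mapsto F(a)$, and $\F(M)$ is the closed subspace of $\Lip_0(M)^*$ generated by these functionals. Our aim is a simpler proof of the following result of M.~C\'uth, O.~Kalenda and P.~Kaplick\'y \cite[Theorem 1.1]{ckk}.

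\begin{thm}\label{t:main}
Let $E$ be a real normed space of dimension $d\in\en$, let $\Omega\subset E$ be a nonempty convex open set with a base point $o$, and put
$$Y=\{g\in L^1(\Omega,E)\setsep \dv g=0\text{ in }\Dcp(\er^d)\}.$$
Then there is a unique linear isometry $I$ of $\F(\Omega)$ onto $L^1(\Omega,E)/Y$ such that, for all $a\in\Omega$ and $g\in L^1(\Omega,E)$,
$$I\delta(a)=[g]\quad\text{if and only if}\quad \dv g=\ep_o-\ep_a\text{ in }\Dcp(\er^d).$$
\end{thm}

Here $E$ is identified with $\er^d$ by a choice of basis, $[g]$ stands for the coset $g+Y$ and $\ep_a$ for the Dirac measure at $a$. Fields on $\Omega$ are extended by zero, and their divergence is always taken on the whole of $\er^d$. For $d=1$ we have $Y=\{0\}$ and the theorem reduces to the familiar identification of $\F(\Omega)$ with $L^1(\Omega)$.

Several proofs are known. The one in \cite{ckk} identifies the gradients of Lipschitz functions with the closed bounded $1$-forms, computes their preannihilator, and then solves $\dv g=\ep_o-\ep_a$ by cutting off and correcting a Newtonian field. The case $\Omega=\er^d$ was obtained independently by G.~Godefroy and N.~Lerner \cite{gl}. G.~Flores treated convex domains in \cite{flores} and domains with the intrinsic metric in \cite{flores2}. There are also older relatives of the theorem: H.~Federer's description of flat chains by integrable fields \cite[4.1.18]{federer}, and the description of the completion of the space of measures in the Kantorovich norm by G.~Bouchitt\'e, T.~Champion and C.~Jimenez \cite{bcj} (see also \cite{bbd}).

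The shortest approach we know of is to regard $F\mapsto F'$ as the adjoint of an operator from $L^1(\Omega,E)$ to $\F(\Omega)$. P.~Bouafia and T.~De~Pauw \cite{bdp} use it to show that this operator is onto for $\Omega=\er^d$, and C\'uth and Kalenda \cite{ck} carry it out even in separable Banach spaces, with a Gaussian measure in place of the Lebesgue measure. To get Theorem~\ref{t:main} in this way one combines the duality $L^1(\Omega,E)^*=L^\infty(\Omega,E^*)$ with the following statements.

\begin{fact}\label{f:old}
\begin{enumerate}
\item Each $F\in\Lip_0(\Omega)$ is differentiable almost everywhere, and $F'$ is its distributional gradient.
\item $\norm{F'}_{L^\infty(\Omega,E^*)}=\Lip(F)$ for $F\in\Lip_0(\Omega)$.
\item For $g\in L^1(\Omega,E)$ the functional $F\mapsto\int_\Omega\ip{F'}{g}$ belongs to $\F(\Omega)$.
\item This functional is zero if $g\in Y$, and equals $\delta(a)$ if $\dv g=\ep_o-\ep_a$.
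\item A bounded operator between Banach spaces whose adjoint is an isometric embedding maps the open unit ball onto the open unit ball.
\end{enumerate}
\end{fact}

For (1), (2) and (4) see \cite[Section 3]{ckk}. Assertion (3) is deduced in \cite{bdp} from the Banach--Dieudonn\'e theorem, and (5) is \cite[Theorem 4.13]{rudin}.

The proof below uses neither this duality nor any item of Fact~\ref{f:old}. We construct the isometry in the opposite direction, starting from $\F(\Omega)$. A single estimate (Proposition~\ref{P:cone}) shows both that the operator is contractive and that its range is dense. To see that it is isometric, we only have to approximate a Lipschitz function by test functions at finitely many points. The formula behind the estimate is classical, see the remark following it. Our contribution is the observation that it can replace the whole duality argument.

\section{Preliminaries}

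We need just one property of free spaces, the \emph{universal property}. If $X$ is a Banach space and $L\colon M\to X$ is $1$-Lipschitz with $L(o)=0$, then there is a linear operator $\widehat L\colon\F(M)\to X$ with $\|\widehat L\|\le1$ and $\widehat L\circ\delta=L$. Indeed, $x^*\circ L$ lies in the unit ball of $\Lip_0(M)$ whenever $x^*\in X^*$ and $\norm{x^*}\le1$. So $\norm{\sum c_iL(a_i)}\le\norm{\sum c_i\delta(a_i)}$ for all finite sums by the Hahn--Banach theorem, and $\widehat L$ is obtained by linearity and continuity.

From now on $E$, $\Omega$, $o$ and $Y$ are as in Theorem~\ref{t:main}. Distances and Lipschitz constants refer to the norm of $E$. Integrals are taken with respect to the Lebesgue measure, over $\er^d$ unless indicated otherwise, and $\norm{g}_1=\int\norm{g(x)}\di x$. We write $\Dc(U)$ and $\Dc(U,E)$ for the smooth functions and fields with compact support in an open set $U$. Integrable functions and finite measures are viewed as elements of $\Dcp(\er^d)$, the space of distributions.

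For $g\in L^1(\Omega,E)$ and $\varphi\in\Dc(\er^d)$ we have by definition
$$\ip{\dv g}{\varphi}=-\int\ip{\varphi'(x)}{g(x)}\di x,$$
where $\varphi'(x)\in E^*$ has norm at most $\Lip(\varphi)$. This expression is continuous in $g$, so $Y$ is closed. Hence the space
$$W=\{\dv g\setsep g\in L^1(\Omega,E)\}\subset\Dcp(\er^d),\qquad
\norm{w}_W=\inf\{\norm{g}_1\setsep \dv g=w\},$$
is a Banach space, and $[g]\mapsto\dv g$ is an isometry of $L^1(\Omega,E)/Y$ onto $W$. Moreover,
\begin{equation}\label{eq:test}
\abs{\ip{w}{\varphi}}\le\Lip(\varphi)\norm{w}_W,\qquad w\in W,\ \varphi\in\Dc(\er^d).
\end{equation}

\section{Proof of the main result}

In dimension one, if $a<b$, then $\ep_a-\ep_b$ is the derivative of $\chi_{(a,b)}$, a function of norm $b-a$. In higher dimensions the segment $[a,b]$ is a null set, so we spread one of its endpoints according to a density $f$ and average the resulting segments. This is done in Proposition~\ref{P:cone}. Two choices of $f$ then give Proposition~\ref{P:dirac}, and in Proposition~\ref{P:main} we identify $\F(\Omega)$ with $W$.

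\begin{prop}\label{P:cone}
Let $a\in\Omega$, let $f$ be a bounded real Borel function with compact support in $\Omega$, and put $c=\int f$. Then $c\,\ep_a-f\in W$ and
$$\norm{c\,\ep_a-f}_W\le\int\norm{x-a}\abs{f(x)}\di x.$$
\end{prop}

\begin{proof}
After a translation we may assume $a=0$. Set
$$g(y)=\int_0^1\frac yt\,f\Bigl(\frac yt\Bigr)\frac{\mathrm dt}{t^d},\qquad y\in\er^d.$$
If $y/t\in\Omega$ for some $t\in(0,1)$, then $y\in\Omega$ by convexity. Thus $g$ vanishes outside $\Omega$. By Tonelli's theorem and the substitution $y=tx$,
$$\norm{g}_1\le\int_0^1\!\!\int\norm{\frac yt}\abs{f\Bigl(\frac yt\Bigr)}\frac{\mathrm dy}{t^d}\di t=\int\norm{x}\abs{f(x)}\di x<\infty.$$
By Fubini's theorem and the same substitution, for each $\varphi\in\Dc(\er^d)$,
$$\ip{\dv g}{\varphi}=-\int f(x)\int_0^1\ip{\varphi'(tx)}{x}\di t\di x=\int f(x)\bigl(\varphi(0)-\varphi(x)\bigr)\di x.$$
This says that $\dv g=c\,\ep_0-f$.
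\end{proof}

\begin{remark}
The field $g$ is given by the cone construction from the Poincar\'e lemma. Averaged over the vertex $a$, it yields Bogovski\u\i's formula \cite{bog}; for a version with measure data see \cite{mr}. Homotheties centred at the atoms of a discrete measure were used by F.~Santambrogio \cite{sant} to prove the absolute continuity of transport densities, and fields carried by thin tubes around a segment appear in \cite{flores}.
\end{remark}

\begin{prop}\label{P:dirac}
\begin{itemize}
\item[(i)] If $a,b\in\Omega$, then $\ep_a-\ep_b\in W$ and $\norm{\ep_a-\ep_b}_W\le\norm{a-b}$.
\item[(ii)] The linear span of $\{\ep_o-\ep_a\setsep a\in\Omega\}$ is dense in $W$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $B\subset\Omega$ be a closed ball with centre $b$ and radius $r>0$, and let $f$ be the uniform probability density on $B$. By Proposition~\ref{P:cone}, the distribution $\ep_a-\ep_b=(\ep_a-f)-(\ep_b-f)$ belongs to $W$ and has norm at most $(\norm{a-b}+r)+r$. Let $r\to0$.

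(ii) Since $\Dc(\Omega,E)$ is dense in $L^1(\Omega,E)$, it suffices to approximate $f=\dv g$ for $g\in\Dc(\Omega,E)$. Note that $f\in\Dc(\Omega)$ and $\int f=0$. Given $r>0$, split $\spt f$ into finitely many disjoint nonempty Borel sets $A_i$ of diameter at most $r$. Choose $a_i\in A_i$ and put $c_i=\int_{A_i}f$. Applying Proposition~\ref{P:cone} to each pair $a_i$, $f\chi_{A_i}$ and adding up, we get
\begin{equation}\label{eq:sum}
\Bigl\|\sum_i c_i\ep_{a_i}-f\Bigr\|_W\le r\int\abs{f}.
\end{equation}
As $\sum c_i=0$, the measure $\sum c_i\ep_{a_i}=-\sum c_i(\ep_o-\ep_{a_i})$ lies in the span.
\end{proof}

\begin{prop}\label{P:main}
There is a linear isometry $J$ of $\F(\Omega)$ onto $W$ such that $J\delta(a)=\ep_o-\ep_a$ for each $a\in\Omega$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:dirac}(i) and the universal property there is a linear operator $J\colon\F(\Omega)\to W$ with $\norm{J}\le1$ and $J\delta(a)=\ep_o-\ep_a$. Its range is dense by Proposition~\ref{P:dirac}(ii). An isometry defined on a Banach space has closed range, so it remains to check that $\norm{\mu}\le\norm{J\mu}_W$ for each finite sum $\mu=\sum_{i=1}^kc_i\delta(a_i)$.

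Take $F\in\Lip_0(\Omega)$ with $\Lip(F)\le1$. Put $A=\{o,a_1,\dots,a_k\}$ and choose $C\in\er$ with $F+C\ge0$ on $A$. Following McShane \cite{mcshane}, define
$$G(x)=\max_{a\in A}\bigl(F(a)+C-\norm{x-a}\bigr)^+,\qquad x\in E.$$
Then $G$ is $1$-Lipschitz, has compact support and equals $F+C$ on $A$. Its convolutions with a nonnegative approximate unit from $\Dc(\er^d)$ are $1$-Lipschitz functions $\varphi_n\in\Dc(\er^d)$ which converge to $G$ pointwise. Hence, by \eqref{eq:test},
$$\ip{\mu}{F}=\sum_{i=1}^kc_i\bigl(G(a_i)-G(o)\bigr)=-\lim_{n\to\infty}\ip{J\mu}{\varphi_n}\le\norm{J\mu}_W.$$
Taking the supremum over $F$ gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $I$ be $J$ followed by the inverse of the isometry $[g]\mapsto\dv g$. Then $I$ maps $\F(\Omega)$ isometrically onto $L^1(\Omega,E)/Y$, and $I\delta(a)=[g]$ means exactly that $\dv g=J\delta(a)=\ep_o-\ep_a$. This condition determines $I$, because $\delta(\Omega)$ is linearly dense in $\F(\Omega)$.
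\end{proof}

\begin{remark}
By uniqueness, $I$ is the same identification as in \cite{ckk}. Its description by gradients, which is the starting point of the earlier proofs, can now be read off. Let $F\in\Lip_0(\Omega)$ and $g\in\Dc(\Omega,E)$. Letting $r\to0$ in \eqref{eq:sum} we obtain
$$\ip{I^{-1}[g]}{F}=-\lim_{r\to0}\sum_ic_iF(a_i)=-\int_\Omega F\dv g.$$
Thus the element of $L^\infty(\Omega,E^*)$ representing the functional $g\mapsto\ip{I^{-1}[g]}{F}$ is the distributional gradient of $F$ on $\Omega$. Its norm is $\Lip(F)$, since $I$ is a surjective isometry.
\end{remark}

\end{document}
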